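\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\D}{\mathfrak D}
\newcommand{\TsD}{\mathrm T\D}
\newcommand{\iD}{\D^\circ}

\begin{document}

\title[Interacting vertex reinforced random walks]{An elementary proof
  of the limit theorem for vertex reinforced random walks with
  exponential interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 37C10, 60J10, 62L20}
\keywords{reinforced random walk, Lyapunov function, unstable
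  equilibrium, change of measure}

\begin{abstract}
Pires, Prado and Rosales described the limits of the occupation
measures of $m$ exponentially interacting random walks on a complete
graph. The mean vector field has a strict Lyapunov function, each
linearly stable equilibrium is the limit with positive probability,
each linearly unstable one with probability zero, and convergence is
almost sure when the equilibria are isolated. We give a short,
self-contained proof of all these statements. It uses no theorem on
stochastic approximation, no chain recurrence and no invariant
manifold. Unstable equilibria are excluded by displacing the state at
time $n$ by an amount of order $n^{-1/2}$ and comparing two paths.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $W^1,\ldots,W^m$, $m\ge2$, be random walks on the complete graph
with vertex set $[d]=\{1,\ldots,d\}$, $d\ge2$. Their occupation
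measures at time $n\ge0$ form the vector $X(n)$ with coordinates
\begin{equation}\label{eqn:X}
  X^i_v(n)=\frac1{d+n}\Big(1+\sum_{k=1}^n\Ind\{W^i(k)=v\}\Big),
  \qquad i\in[m],\ v\in[d].
\end{equation}
It lies in the set $\D\subset\R^{md}$ of $m$-tuples of probability
vectors on $[d]$. Fix real numbers $\alpha^{ij}_v=\alpha^{ji}_v$, and
define a symmetric operator $A$ on $\R^{md}$ and a smooth map
$\pi:\R^{md}\to\D$ by
\[
  (Ax)^i_v=\sum_{j=1}^m\alpha^{ij}_vx^j_v,
  \qquad
  \pi^i_v(x)=\frac{\exp\big((Ax)^i_v\big)}
  {\sum_{u=1}^d\exp\big((Ax)^i_u\big)}.
\]
Given the history up to time $n$, the walks jump independently, and
$W^i(n+1)=v$ with probability $\pi^i_v(X(n))$.\footnote{We take
$X^i_v(0)=1/d$, as \eqref{eqn:X} prescribes. The convention
$X^i_v(0)=1$ in \citet{PPR20} only replaces the law of the first jump
by an equivalent law, which affects none of the theorems.} The mean
motion of $X$ is given by the vector field
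\[
  F(x)=\pi(x)-x,
\]
which maps $\D$ into
$\TsD=\{z\in\R^{md}:\sum_vz^i_v=0\text{ for all }i\}$.

This model and the theorems of Section~\ref{sec:results} are due to
\citet{PPR20}. They obtain a Lyapunov function for $F$ from the
dissipation of relative entropy along nonlinear Markov processes,
following \citet{BDFR15}. They then apply three general results: the
limit set theorem of \citet{B96}, the theorem on attainable attractors
of \citet[Theorem 7.3]{B99}, and the non-convergence theorem of
\citet{P90}. The last is the most demanding. Its proof uses the stable
manifold to construct a distance that the flow expands, shows that the
noise makes this distance large enough, and then shows that it may
never return to zero. Invariant manifolds also underlie the treatments
of saddles in \citet{BD96} and \citet[Section 9]{B99}; see
\citet{RT23} for corrections and extensions. Later work on interacting
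walks \citep{PR25} still rests on Pemantle's argument. The recent
pathwise method of \citet{QMMZ26} uses a Lyapunov--Perron construction
and requires an initial condition with a density, which $X$ does not
have.

This article replaces all three general results by direct estimates.
We compare $X$ with the process $Y$ obtained by replacing each jump in
\eqref{eqn:X} by its conditional mean. The effect of the noise after
time $n$ is then bounded by a single random variable $R$ of mean at
most $m/n$. Taylor's formula along $Y$ gives both convergence
statements. For non-convergence, suppose that $X$ tends to an unstable
equilibrium with positive probability. From some state at a late time
$n$ it then does so with probability close to one. A likelihood ratio
bound shows that this remains true when the state is moved by
$\theta/\sqrt n$, for any fixed $\theta\in\TsD$. But a deterministic
inequality shows that two paths which stay near the equilibrium and
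converge to it can start at most $O(\sqrt{R+R'})$ apart along an
unstable direction. For large $\theta$ this is a contradiction. The
only probabilistic limit theorem needed is L\'evy's zero--one law.

Several ingredients are borrowed. The direct differentiation of
entropy plus potential in Section~\ref{sec:Lyapunov} is the usual one
for logit dynamics in potential games \citep{HS02}, and the structure
of the linearisation in Lemma~\ref{lem:Hessian} is also familiar there
\citep{HH05}. Noise-corrected auxiliary sequences and the summation in
Lemma~\ref{lem:descent} are standard for stochastic gradient methods;
see \citet{KY03} and \citet{BT00}. The comparison of two trajectories
separated along an unstable direction was used for perturbed gradient
descent by \citet{JGNKJ17}, and the use of an indefinite quadratic
form goes back to Lyapunov and Chetaev. Lemma~\ref{lem:shift} is a
product estimate in the manner of \citet{K48}. Our contribution is to
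combine this change of measure with the two-path inequality, so that
neither an invariant manifold nor a lower bound on the fluctuations of
$X$ is required. The argument relies on the form \eqref{eqn:X} and on
the positivity of $\pi$, and is not a proof of Pemantle's theorem for
general stochastic approximations.

\section{Statement of the results}\label{sec:results}
\subsection{Main results}
The two theorems below are Theorems 1 and 2 of \citet{PPR20}. Write
$\phi_t(x)$ for the solution of $\dot x=F(x)$ started at $x$. An
\emph{equilibrium} is a point of $\D$ at which $F$ vanishes.

\begin{definition}
A \emph{strict Lyapunov function} for $F$ is a continuous
$L:\D\to\R$ such that $t\mapsto L(\phi_t(x))$ decreases strictly on
$[0,\infty)$ whenever $x\in\D$ is not an equilibrium.
\end{definition}

\begin{theorem}\label{th:Lyapunov}
With the convention $0\log0=0$, a strict Lyapunov function for $F$ is
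\[
  L(x)=\sum_{i,v}x^i_v\log x^i_v-\frac12\langle Ax,x\rangle.
\]
\end{theorem}

\begin{definition}
An equilibrium is \emph{hyperbolic} if the Jacobian matrix of $F$
there has no eigenvalue on the imaginary axis. It is then
\emph{linearly stable} if all the eigenvalues have negative real part,
and \emph{linearly unstable} if not.
\end{definition}

\begin{theorem}\label{th:main}
The occupation measures have the following properties.
\begin{enumerate}[(i), nosep]
\item If $x^*$ is a linearly stable equilibrium, then
  $\Prb(X(n)\to x^*)>0$.
\item If $x^*$ is a linearly unstable equilibrium, then
  $\Prb(X(n)\to x^*)=0$.
\item If all equilibria are isolated, then
  $\sum_{x^*\in F^{-1}(0)}\Prb(X(n)\to x^*)=1$.
\end{enumerate}
\end{theorem}

\subsection{An example}
The general result on weak interactions in \citet[Theorem 4]{PPR20},
stated there for $\alpha^{ii}_v=0$, follows in a few more lines.

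\begin{theorem}\label{th:weak}
If $\sum_{j,v}|\alpha^{ij}_v|<4$ for every $i$, then $F$ has exactly
one equilibrium, and $X(n)$ converges to it almost surely.
\end{theorem}

\section{Proof of Theorem~\ref{th:Lyapunov}: The Lyapunov
  function}\label{sec:Lyapunov}
Let $\iD$ be the set of points of $\D$ with positive coordinates. The
Euclidean norm is denoted by $|\cdot|$, and logarithms of vectors are
taken coordinatewise.

\begin{lemma}\label{lem:gradient}
For $x\in\D$, $y\in\iD$ and $z\in\TsD$,
\begin{align}
  \langle\nabla L(y),z\rangle
  &=\langle\log y-\log\pi(x),z\rangle+\langle A(x-y),z\rangle,
  \label{eqn:gradient}\\
  \langle\nabla L(y),\pi(x)-y\rangle
  &\le-\tfrac12|\pi(x)-y|^2+\tfrac12|A(x-y)|^2.
  \label{eqn:dissipation}
\end{align}
\end{lemma}
\begin{proof}
As $A$ is symmetric, $\nabla L(y)=\log y+\Ind-Ay$. The coordinates of
$\Ind$ and of $Ax-\log\pi(x)$ do not depend on $v$, so both vectors
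are orthogonal to $z$. This gives \eqref{eqn:gradient}. Now take
$z=\pi(x)-y$. Since $(\log a-\log b)(a-b)\ge(a-b)^2$ for
$a,b\in(0,1]$, the first term on the right of \eqref{eqn:gradient} is
at most $-|z|^2$. The second is at most
$\frac12|z|^2+\frac12|A(x-y)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Lyapunov}]
The field $F$ is Lipschitz on $\R^{md}$, so solutions exist for all
times and are unique. For $x\in\D$ and $t>0$,
\[
  \phi_t(x)=e^{-t}x+\int_0^te^{s-t}\pi(\phi_s(x))\,ds
\]
is an average of $x$ and points of $\iD$, and hence lies in $\iD$.
Inequality \eqref{eqn:dissipation}, with both points equal to
$\phi_t(x)$, gives
$\frac{d}{dt}L(\phi_t(x))\le-\frac12|F(\phi_t(x))|^2$ for $t>0$. By
uniqueness, the right-hand side never vanishes if $F(x)\ne0$.
Continuity at $t=0$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: Comparison of paths}
It is convenient to shift time and write $X_k=X(k-d)$ for $k\ge d$.
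Then
\begin{equation}\label{eqn:recursion}
  (k+1)X_{k+1}=kX_k+\xi_k,
\end{equation}
where the \emph{jump} $\xi_k=(\Ind\{W^i(k-d+1)=v\})_{i,v}$ has
conditional mean $\pi(X_k)$. This is a time-inhomogeneous Markov
chain, which can be started at any time $n\ge d$ from any $x\in\D$. We
denote its law by $\Prb_{n,x}$. Put $\gamma_k=1/(k+1)$, and for a path
started from $X_n=x$ define
\[
  Y_n=x,\qquad Y_{k+1}=Y_k+\gamma_k\big(\pi(X_k)-Y_k\big),\qquad
  R=\sum_{k\ge n}\gamma_k|X_k-Y_k|^2.
\]

Let $2\delta>0$ be the least value of any $\pi^i_v$ on $\D$, and let
$K$ be the set of points of $\D$ with all coordinates at least
$\delta$. This compact convex subset of $\iD$ contains $X(0)$,
$\pi(\D)$ and a neighbourhood in $\D$ of every equilibrium. Constants
$C$ may change from line to line, but never depend on the times, the
starting points or the paths.

\begin{lemma}\label{lem:noise}
We have $\E_{n,x}R\le m/n$. Hence $R<\infty$ almost surely, and
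$\Prb_{n,x}(R\le2m/n)\ge\frac12$.
\end{lemma}
\begin{proof}
The vector $k(X_k-Y_k)=\sum_{j=n}^{k-1}(\xi_j-\pi(X_j))$ is a sum of
martingale differences, each with second moment at most
$|\xi_j|^2=m$. By orthogonality $\E_{n,x}|X_k-Y_k|^2\le m/k$, and
$\sum_{k\ge n}\gamma_k/k=1/n$.
\end{proof}

\begin{lemma}\label{lem:descent}
Every path started from $X_n=x\in K$ satisfies
\begin{equation}\label{eqn:descent}
  L(Y_k)\le L(x)+C(R+1/n)\qquad\text{for all }k\ge n.
\end{equation}
If $R<\infty$, then $X_k-Y_k\to0$ and $F(X_k)\to0$.
\end{lemma}
\begin{proof}
By convexity $Y$ stays in $K$, where $L$ has bounded second
derivatives. Taylor's formula and \eqref{eqn:dissipation} give
\[
  L(Y_{k+1})-L(Y_k)\le-\tfrac12\gamma_k|\pi(X_k)-Y_k|^2
  +C\gamma_k|X_k-Y_k|^2+C\gamma_k^2.
\]
Summing proves \eqref{eqn:descent}. If $R<\infty$, then, since $L$ is
bounded, it also shows that
\[
  \sum_k\gamma_ka_k<\infty,\qquad\text{where}\quad
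  a_k=|\pi(X_k)-Y_k|^2+|X_k-Y_k|^2.
\]
The increments of $X_k$ and $Y_k$, and so those of $a_k$, are bounded
by $C\gamma_k$. Thus
$|a_{k+1}^2-a_k^2|\le C\gamma_k(2a_k+C\gamma_k)$ is summable, and
$a_k$ converges. The limit is zero because $\sum_k\gamma_k=\infty$.
Both claims follow.
\end{proof}

For an equilibrium $x^*$, let $J$ be the restriction to $\TsD$ of the
Jacobian matrix $D\pi(x^*)-I$ of $F$. The range of $D\pi$ lies in
$\TsD$, so $J$ maps $\TsD$ into itself, and the remaining eigenvalues
of the Jacobian matrix equal $-1$. Stability is therefore determined
by $J$. On $\TsD$ set
\[
  (h,z)_*=\sum_{i,v}\frac{h^i_vz^i_v}{(x^*)^i_v},\qquad
  \|z\|^2=(z,z)_*,\qquad q(z)=(Jz,z)_*.
\]

\begin{lemma}\label{lem:Hessian}
For all $h,z\in\TsD$,
\[
  \langle\nabla L(x^*),z\rangle=0\qquad\text{and}\qquad
  \langle\nabla^2L(x^*)h,z\rangle=-(Jh,z)_*.
\]
In particular, $J$ is self-adjoint for $(\cdot,\cdot)_*$.
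\end{lemma}
\begin{proof}
By \eqref{eqn:gradient},
$\langle\nabla L(y),z\rangle=\langle\log y-\log\pi(y),z\rangle$.
Evaluate this at $y=x^*=\pi(x^*)$, and differentiate it there in the
direction $h$.
\end{proof}

The remaining two lemmas are needed only for part (ii). Let $E_n(r)$
be the set of paths that converge to $x^*$ and satisfy
$|X_k-x^*|\le r$ for all $k\ge n$. The first lemma is deterministic.

\begin{lemma}\label{lem:twopaths}
Let $x^*$ be hyperbolic. There are $r,C_*>0$ such that, for all large
$n$, any two paths $X,X'\in E_n(2r)$ started at time $n$ satisfy
\[
  q(X'_n-X_n)\le C_*(R+R').
\]
\end{lemma}
\begin{proof}
Since $J$ is invertible, the mean value inequality lets us choose $r$
so that the ball $\{y\in\D:|y-x^*|\le2r\}$ lies in $K$ and, on this
ball,
\[
  \|F(y')-F(y)-J(y'-y)\|\le\tfrac12\|J(y'-y)\|.
\]
Put $D_k=Y'_k-Y_k$ and $e_k=(X'_k-Y'_k)-(X_k-Y_k)$, so that
$X'_k-X_k=D_k+e_k$. Then $D_{k+1}=D_k+\gamma_kG_k$ with
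$G_k=F(X'_k)-F(X_k)+e_k$, and the choice of $r$ gives
\[
  \|G_k-JD_k\|\le\tfrac12\|JD_k\|+C\|e_k\|.
\]
Take $n$ so large that $\gamma_n\|J\|\le1$. Then
$\gamma_kq(G_k)\ge-\|G_k\|^2$, and since $J$ is self-adjoint,
\begin{align*}
  q(D_{k+1})-q(D_k)
  &=\gamma_k\big(2(JD_k,G_k)_*+\gamma_kq(G_k)\big)\\
  &\ge\gamma_k\big(\|JD_k\|^2-\|G_k-JD_k\|^2\big)
  \ge-C\gamma_k|e_k|^2.
\end{align*}
We may assume $R+R'<\infty$, in which case $D_k\to0$ by
Lemma~\ref{lem:descent}. Now sum over $k\ge n$, using $D_n=X'_n-X_n$
and $\sum_k\gamma_k|e_k|^2\le2(R+R')$.
\end{proof}

Next we vary the starting point. By \eqref{eqn:recursion}, the paths
from $X_n=x$ and $X'_n=x'$ that make the \emph{same} jumps
$\xi=(\xi_k)_{k\ge n}$ satisfy
\begin{equation}\label{eqn:samejumps}
  X'_k-X_k=\frac nk\,(x'-x).
\end{equation}

\begin{lemma}\label{lem:shift}
For $x,x'\in\D$ and every measurable set $S$ of jump sequences,
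\[
  \Prb_{n,x'}(\xi\in S)^2\le e^{Cn|x'-x|^2}\,\Prb_{n,x}(\xi\in S).
\]
\end{lemma}
\begin{proof}
Identify a jump with the list $w\in[d]^m$ of the vertices visited. Its
probability from the state $y$ is $p_y(w)=\prod_i\pi^i_{w_i}(y)$,
which is Lipschitz in $y$ and at least $\delta^m$. Hence
\[
  \sum_w\frac{p_{y'}(w)^2}{p_y(w)}
  =1+\sum_w\frac{(p_{y'}(w)-p_y(w))^2}{p_y(w)}\le e^{C|y'-y|^2}.
\]
The likelihood ratio of $\Prb_{n,x'}$ to $\Prb_{n,x}$ for the jumps
$\xi_n,\ldots,\xi_\ell$ is
$Z_\ell=\prod_{k=n}^\ell p_{X'_k}(\xi_k)/p_{X_k}(\xi_k)$, with $X'$ as
in \eqref{eqn:samejumps}. Conditioning successively gives
\[
  \E_{n,x}Z_\ell^2\le\exp\Big(C|x'-x|^2\sum_{k\ge n}\frac{n^2}{k^2}\Big)
  \le e^{2Cn|x'-x|^2}.
\]
The Cauchy--Schwarz inequality proves the claim when $S$ depends on
finitely many jumps. The sets satisfying the claim form a monotone
class, so it holds for all $S$.
\end{proof}

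\begin{proof}[Proof of Theorem~\ref{th:main}]
$(i)$ Here $J$ is self-adjoint with negative eigenvalues, so $x^*$ is
an isolated equilibrium and, by Lemma~\ref{lem:Hessian}, a strict
local minimum of $L$ on $\D$. Choose $r,\eta>0$ such that there is no
other equilibrium within distance $r$ of $x^*$, and
$L\ge L(x^*)+\eta$ on the shell $\{y\in\D:r\le|y-x^*|\le2r\}$.

All jumps have positive probability, so $\Prb(X_n=x)>0$ whenever
$x\in\D$ and $nx$ has positive integer coordinates. Choose such points
$x_n\to x^*$, and consider a path from $X_n=x_n$ with $R\le2m/n$. If
$n$ is large, \eqref{eqn:descent} prevents $Y$ from entering the
shell, and the increments of $Y$ are too small to jump over it. Thus
$|Y_k-x^*|<r$ for all $k\ge n$. By Lemma~\ref{lem:descent}, every
limit point of $X$ is an equilibrium within distance $r$ of $x^*$, so
$X_k\to x^*$. Lemma~\ref{lem:noise} and the Markov property give
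$\Prb(X_k\to x^*)\ge\frac12\Prb(X_n=x_n)>0$.

\smallskip
$(ii)$ Take $r$ and $C_*$ from Lemma~\ref{lem:twopaths}. The
self-adjoint operator $J$ has a positive eigenvalue, so a large
multiple $\theta\in\TsD$ of a corresponding eigenvector satisfies
$q(\theta)>4mC_*$.

Suppose that $\Prb(X_k\to x^*)>0$. Then $\Prb(E_N(r))>0$ for some $N$.
For $n\ge N$ we have $E_N(r)\subset E_n(r)$, so the Markov property
and L\'evy's zero--one law give
\[
  \Prb_{n,X_n}\big(E_n(r)\big)
  \ge\Prb\big(E_N(r)\mid X_d,\ldots,X_n\big)\longrightarrow1
  \qquad\text{a.s. on }E_N(r).
\]
Fixing one such outcome yields deterministic points $x_n\to x^*$ with
$\Prb_{n,x_n}(E_n(r))\to1$.

Put $x'_n=x_n+\theta/\sqrt n$, and let $n$ be so large that
$x'_n\in\D$ and $|\theta|/\sqrt n\le r$. By \eqref{eqn:samejumps},
jumps that produce a path in $E_n(r)$ from $x_n$ produce a path in
$E_n(2r)$ from $x'_n$. Lemma~\ref{lem:shift}, applied to the set of
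all other jump sequences, gives
\[
  \Prb_{n,x'_n}\big(E_n(2r)^c\big)^2
  \le e^{C|\theta|^2}\,\Prb_{n,x_n}\big(E_n(r)^c\big)\longrightarrow0.
\]
For large $n$, then, $E_n(2r)$ has probability greater than $\frac12$
from each of $x_n$ and $x'_n$. By Lemma~\ref{lem:noise}, it contains a
path from $x_n$ with $R\le2m/n$ and a path from $x'_n$ with
$R'\le2m/n$. For these two paths Lemma~\ref{lem:twopaths} reads
\[
  \frac{q(\theta)}n=q(x'_n-x_n)\le\frac{4mC_*}n,
\]
contrary to the choice of $\theta$.

\smallskip
$(iii)$ Lemmas~\ref{lem:noise} and \ref{lem:descent}, with $n=d$, show
that $F(X_k)\to0$ almost surely. By compactness, the distance from
$X_k$ to $F^{-1}(0)$ tends to zero. If its points are isolated, the
compact set $F^{-1}(0)$ is finite. Since $X_{k+1}-X_k\to0$, the
sequence $X_k$ then converges to one of these points.
\end{proof}

\section{Proof of Theorem~\ref{th:weak}}
\begin{proof}
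By Lemmas~\ref{lem:noise} and \ref{lem:descent}, almost surely every
limit point of $X$ is an equilibrium. It remains to show that there is
at most one. By Lemma~\ref{lem:Hessian}, equilibria are critical
points of $L$ on $\iD$, so it suffices to prove that $L$ is strictly
convex there. Let $y\in\iD$, $0\ne z\in\TsD$ and $s_i=\sum_v|z^i_v|$.
Since $\sum_vz^i_v=0$, we have $|z^i_v|\le s_i/2$. Using
$2s_is_j\le s_i^2+s_j^2$ and the symmetry of $\alpha$, then the
hypothesis, and finally the Cauchy--Schwarz inequality, we obtain
\[
  \langle Az,z\rangle
  \le\frac14\sum_{i,j,v}|\alpha^{ij}_v|s_is_j
  \le\frac14\sum_{i,j,v}|\alpha^{ij}_v|s_i^2
  <\sum_is_i^2\le\sum_{i,v}\frac{(z^i_v)^2}{y^i_v}.
\]
That is, $\langle\nabla^2L(y)z,z\rangle>0$.
\end{proof}

\end{document}
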